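\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem*{theorem-non}{Theorem}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Lovelock's Theorem at Third Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension $n$, the natural symmetric divergence-free two-tensors that involve at most three derivatives of the metric. This extends work of Lovelock in low dimensions and the variational theorem of Anderson and Pohjanpelto. Besides the Lovelock tensors and the generalized Cotton tensors there is exactly one further family. It exists only when $n=4k$, has $k$ members, and comes from traces of products of Thorpe's middle curvature operator with the Hodge star. In particular, for tensors that do not depend on an orientation, Lovelock's theorem remains true with three derivatives in place of two.
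\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian $n$-manifold $(M,g)$, the Einstein tensor is natural, symmetric, and divergence-free. Let us call a two-tensor with these properties \emph{conserved}. Such tensors are the candidates for the left-hand side of a gravitational field equation. Extending results of Vermeil, Weyl, and Cartan, Lovelock \cite{Lov71} proved that every conserved tensor involving at most two derivatives of $g$ is a constant linear combination of
\begin{equation}\label{eq:lovelock}
(\cG_j)^a_b=\delta^{a\,c_1\dots c_{2j}}_{b\,d_1\dots d_{2j}}\,
R_{c_1c_2}{}^{d_1d_2}\cdots R_{c_{2j-1}c_{2j}}{}^{d_{2j-1}d_{2j}},
\qquad 0\le 2j<n;
\end{equation}
see also \cite{NN}. With four derivatives no finite list is possible, since every function of the scalar curvature has a conserved Euler--Lagrange tensor of order at most four.

What happens in the one remaining case, that of three derivatives? For $n=3$, Lovelock \cite{Lov76} showed that only the Cotton tensor has to be added. For $n=4$ he studied Lagrangians of second order, and found that $\tr\big((*\hat R)^3\big)$ has field equations of third order; see \cite{Lov69,CNCL}. Here $\hat R$ is the curvature operator and $*$ is the Hodge star on two-forms. Horndeski \cite{Hor} took up the problem in general dimension, and generalized Cotton tensors $C_P$ were later found in all dimensions $4k-1$ \cite{AH,And}. The strongest general result is due to Anderson and Pohjanpelto \cite{AP}: modulo the $C_P$, every conserved tensor of order three comes from a natural Lagrangian. Their theorem does not say which Lagrangians occur, and they describe a direct classification as ``a formidable undertaking.'' To our knowledge, none has been given in any dimension $n\ge5$. We give it here for all $n$.

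The missing tensors come from the idea behind Aazami's higher self-duality \cite{Aaz}. In dimension $4k$, the role of the pair $(\hat R,*)$ is taken over by Thorpe's operator $\hat R_{2k}$ \cite{Tho} and the Hodge star, both acting on $\Lambda^{2k}$. Aazami uses this to write the top Pontryagin density, up to a constant, as
\begin{equation}\label{eq:pont}
\tr(*\hat R_{2k}^2)=|\hat K_{2k}^+|^2-|\hat K_{2k}^-|^2 .
\end{equation}
Here $\hat K^\pm_{2k}$ are the Hodge blocks of the totally trace-free part of $\hat R_{2k}$; for the left-hand side, see also \cite{Ste}. We insert a third factor in this trace. Let $\mathsf G$ denote Kulkarni's metric insertion \cite{Kul}, and set
\begin{equation}\label{eq:L}
\cL_j=\tr\big(*\hat R_{2k}*\hat R_{2k}*\hat H_j\big),\qquad
H_j=\mathsf G^{2k-2j}R_{2j},\qquad 0\le j\le k.
\end{equation}
Thus $\cL_0$ is a multiple of \eqref{eq:pont}, while $\cL_k=\tr\big((*\hat R_{2k})^3\big)$.

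\begin{theorem-non}
In dimension $4k$, the Euler--Lagrange tensors $\cT_1,\dots,\cT_k$ of $\cL_1,\dots,\cL_k$ are nonzero and involve at most three derivatives of the metric.
\end{theorem-non}

For $k=1$ this is Lovelock's example. We have not found the tensors with $k\ge2$ in the literature. Our main result is that they complete the list.

\begin{theorem-non}
On oriented $n$-manifolds, $n\ge2$, the conserved tensors of order at most three are exactly the constant linear combinations of
\begin{enumerate}
\item the Lovelock tensors $\cG_j$, $0\le 2j<n$;
\item the generalized Cotton tensors $C_P$, if $n=4k-1$;
\item the tensors $\cT_1,\dots,\cT_k$, if $n=4k$.
\end{enumerate}
In particular, if such a tensor is independent of the orientation, or if $n\equiv1,2\pmod4$, then it has order at most two.
\end{theorem-non}

We assume neither polynomial dependence nor homogeneity, and the result holds in every signature. The proof starts from the theorem of \cite{AP}, which makes the principal symbol skew. We show that the tensor is then at most quadratic in $\nabla R$, however large $n$ may be. An eigenvalue computation confines the quadratic term to Young diagrams with three columns, and these columns correspond to the three Hodge stars in \eqref{eq:L}.

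Section \ref{sec:prelim} fixes notation and states the result we need from \cite{AP}. Section \ref{sec:cubic} constructs the tensors $\cT_j$. Section \ref{sec:symbols} contains two algebraic lemmas, from which the classification is deduced in Section \ref{sec:class}. Section \ref{sec:trace} specializes it to trace-free tensors.

\section{Conserved tensors and higher curvature operators}\label{sec:prelim}

We collect here what we use from \cite{And,AP,Kul,Tho}. Metrics are Riemannian until the end of Section \ref{sec:class}, where other signatures are discussed.

\begin{defn}\label{def:conserved}
A \emph{conserved tensor of order at most three} is a smooth $SO(n)$-equivariant function $T(R,\nabla R)$, with values in symmetric two-tensors, such that $\nabla_aT^{ab}=0$ for every metric on which it is defined. Its domain may be any nonempty, connected, invariant open set of pairs $(R,\nabla R)$.
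\end{defn}

By the use of normal coordinates, such equivariant functions are the same as tensors whose components are fixed smooth functions of $g,\partial g,\partial^2g,\partial^3g$ in all positively oriented charts. Likewise, a \emph{natural scalar} is a smooth, everywhere defined, $SO(n)$-invariant function $\ell(R,\nabla R,\dots,\nabla^qR)$. Its Euler--Lagrange tensor is defined by
$$
\frac{d}{dt}\Big|_{t=0}\int \ell(g+th)\,dV_{g+th}=\int E(\ell)^{ab}h_{ab}\,dV_g
$$
for compactly supported $h$. It is divergence-free by diffeomorphism invariance.

We give $\nabla^qR$ the \emph{weight} $q+2$, and add weights in products. A polynomial tensor of weight $w$ then satisfies
\begin{equation}\label{eq:scale}
T^{ab}(t^{-2}g)=t^{w+2}\,T^{ab}(g),\qquad t>0 .
\end{equation}
For instance, $\cG_j$ has weight $2j$. On the round sphere it is a nonzero multiple of the metric.

Let $n=4k-1$, and let $P$ be an invariant polynomial on $\mathfrak{so}(n)$, homogeneous of degree $2k$. The \emph{generalized Cotton tensor} $C_P$ is the Euler--Lagrange tensor of the associated Chern--Simons form of the Levi-Civita connection \cite{And}. It is conserved, has order three and weight $n$, and changes sign with the orientation. It depends linearly on $P$, which ranges over a space of dimension $p(k)$, the number of partitions of $k$.

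\begin{lemma}[{\cite[Theorem 1]{AP}, \cite{And}}]\label{lem:AP}
Let $T$ be a conserved tensor of order at most three, defined for all $(R,\nabla R)$. Then $\sqrt{\det g}\,T^{ab}$ is locally variational, so that its linearization is formally self-adjoint. Moreover,
$$
T=E(\ell)+C_P
$$
for some natural scalar $\ell$. The term $C_P$ is absent unless $n\equiv3\pmod4$, and in that case $P$ is uniquely determined by $T$.
\end{lemma}

We next write Thorpe's tensors in a form adapted to \eqref{eq:L}, using three sets of anticommuting variables where \cite{Kul} uses two. Such multiforms are standard; see, e.g., \cite{DH}. Given a coframe $\theta^a$, let $\theta_1^a,\theta_2^a,\theta_3^a$ be the corresponding generators of $\Lambda(T^*M\oplus T^*M\oplus T^*M)$. For distinct $\alpha,\beta\in\{1,2,3\}$, put
$$
\rho_{\alpha\beta}=\tfrac14R_{abcd}\,\theta_\alpha^a\theta_\alpha^b\theta_\beta^c\theta_\beta^d,\qquad
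\gamma=g_{ab}\,\theta_2^a\theta_3^b,\qquad
d_\alpha=\theta_\alpha^a\nabla_a .
$$
The elements $\rho_{\alpha\beta}$ and $\gamma$ are even, hence central, and each $d_\alpha$ is an odd derivation. By the second Bianchi identity and $\nabla g=0$,
\begin{equation}\label{eq:bianchi}
d_\alpha\rho_{\alpha\beta}=d_\beta\rho_{\alpha\beta}=0,\qquad d_\alpha\gamma=0 .
\end{equation}
We also have
\begin{equation}\label{eq:ricci}
d_\alpha d_\beta+d_\beta d_\alpha=\theta_\alpha^a\theta_\beta^b\,[\nabla_a,\nabla_b].
\end{equation}

Up to nonzero universal constants, Thorpe's tensor $R_{2j}$ is the coefficient tensor of $\rho_{\alpha\beta}^j$, and $\mathsf G^iR_{2j}$ is that of $\gamma^i\rho_{23}^j$. These constants will play no role, so the reader may take this as the definition. Each such tensor is a symmetric bilinear form on an exterior power, and a hat denotes the corresponding self-adjoint operator.

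Finally, let $[\Xi]$ denote the coefficient of $\mathrm{vol}_1\mathrm{vol}_2\mathrm{vol}_3$ in $\Xi$, where $\mathrm{vol}_\alpha$ is the volume form written in the variables $\theta_\alpha$. Since $[d_\alpha\Xi]=\nabla_a[\theta_\alpha^a\Xi]$ is a divergence, each $d_\alpha$ may be integrated by parts.

\section{The cubic traces}\label{sec:cubic}

Throughout this section $n=4k$, and $\cT_j=E(\cL_j)$. As in the treatment of the higher Bach tensor in \cite{Aaz}, the Bianchi identity lets derivatives pass across alternated curvature factors. Here it removes the fourth derivatives of $g$ altogether.

\begin{thm}[Third-order field equations]\label{thm:exist}
For $1\le j\le k$, the tensor $\cT_j$ is a polynomial conserved tensor of order at most three and weight $n+2j$. It changes sign with the orientation, and its trace is not identically zero.
\end{thm}

\begin{proof}
The weight and the change of sign are read off from \eqref{eq:L}, and $\cT_j$ is divergence-free because it is an Euler--Lagrange tensor. It remains to bound its order and to show that its trace is nonzero.

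\emph{Step 1: a generating function.}
For a real parameter $t$, put
$$
\Theta=\rho_{12}+\rho_{13}+t\rho_{23}+\gamma .
$$
A monomial $\rho_{12}^a\rho_{13}^b\rho_{23}^j\gamma^i$ has degree $n$ in each set of variables exactly when $a=b=k$ and $i=2k-2j$. Let $A,B,H$ be symmetric bilinear forms on $\Lambda^{2k}$. Summing over increasing $2k$-tuples in an oriented orthonormal frame gives
\begin{align*}
\big[(A_{IJ}\theta_1^I\theta_2^J)(B_{KL}\theta_1^K\theta_3^L)(H_{MN}\theta_2^M\theta_3^N)\big]
&=\varepsilon^{IK}\varepsilon^{JM}\varepsilon^{LN}A_{IJ}B_{KL}H_{MN}\\
&=\tr(*\hat A*\hat B*\hat H).
\end{align*}
Hence there are nonzero constants $c_{k,j}$ such that
\begin{equation}\label{eq:gen}
[e^\Theta]=\sum_{j=0}^kc_{k,j}\,t^j\cL_j .
\end{equation}

\emph{Step 2: the order.}
Vary $g$ in the direction $h$. The variation of $\rho_{\alpha\beta}$ is a constant multiple of $d_\alpha d_\beta(h_{ab}\theta_\alpha^a\theta_\beta^b)$, plus terms algebraic in $R$ and $h$. The variations of $\gamma$ and of the volume forms are algebraic in $h$. After two integrations by parts, the variation of $\int[e^\Theta]\,dV_g$ therefore consists of terms algebraic in $R$ and $h$, and of multiples of
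$$
\int\big[h_{ab}\,\theta_\alpha^a\theta_\beta^b\;d_\beta d_\alpha e^\Theta\big]\,dV_g,\qquad \alpha\ne\beta .
$$
Now
$$
d_\beta d_\alpha e^\Theta=\big(d_\beta d_\alpha\Theta-d_\alpha\Theta\,d_\beta\Theta\big)e^\Theta .
$$
Any two two-element subsets of $\{1,2,3\}$ meet. By \eqref{eq:bianchi}, each summand of $\Theta$ is therefore annihilated by $d_\alpha$ or by $d_\beta$. In the first case it does not contribute to $d_\beta d_\alpha\Theta$. In the second case its contribution is algebraic in $R$, by \eqref{eq:ricci}. Thus $E([e^\Theta])$ is a polynomial in $R$ and $\nabla R$, and by \eqref{eq:gen} so is each $\cT_j$.

\emph{Step 3: products of Fubini--Study metrics.}
Up to a common factor, the curvature operator of $\CP^2$ has eigenvalues $6,0,0$ on $\Lambda^2_+$ and $2,2,2$ on $\Lambda^2_-$. With these values,
$$
\tr(*\hat R^2)=36-12\ne0,\qquad \tr\big((*\hat R)^3\big)=216-24\neq0 .
$$
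So $[e^\Theta]=a+bt$ on $\CP^2$, with constants $a,b\ne0$. On a Riemannian product, $\Theta$ is the sum of the corresponding elements for the factors. Hence $[e^\Theta]=(a+bt)^k$ on $(\CP^2)^k$, and every $\cL_j$ is a nonzero constant there.

Replacing $g$ by $r^2g$ multiplies $\int\cL_j\,dV_g$ by $r^{-2j}$. Differentiating at $r=1$ gives
$$
\int\tr\cT_j\,dV_g=-j\int\cL_j\,dV_g\ne0
$$
on $(\CP^2)^k$.
\end{proof}

If $\hat R_{2k}$ commutes with $*$, with blocks $\hat R_{2k}^\pm$, then
$$
\cL_k=\tr\big((\hat R_{2k}^+)^3\big)-\tr\big((\hat R_{2k}^-)^3\big),
$$
a cubic counterpart of the signed square \eqref{eq:pont}.

\section{Symbols with three columns}\label{sec:symbols}

This section is purely algebraic. Let $V=\C^n$. For a partition $\lambda$, let $\lambda'$ be its conjugate, and let $S_\lambda=S_\lambda(V^*)$ be the corresponding Schur module. It is zero if $\lambda$ has more than $n$ rows. We identify $S_{(c^r)}$ with the polynomials in $x_1,\dots,x_r\in V$ that are forms of degree $c$ in $x_1\wedge\dots\wedge x_r$. The \emph{content} of $\lambda$ is
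$$
\ct(\lambda)=\sum_i\Big(\binom{\lambda_i}{2}-(i-1)\lambda_i\Big).
$$
It increases strictly with the dominance order, and $\ct(\lambda')=-\ct(\lambda)$. We use the following classical facts; see \cite{GW} and \cite[Chapter I]{Mac}.

\begin{enumerate}
\item[(F1)] Under $GL(V)\times GL(q)$, the polynomials in $q$ vectors decompose as $\bigoplus_\lambda S_\lambda\otimes S_\lambda(\C^q)$.
\item[(F2)] The functors $\Sym^q(\Sym^2)$ and $\Lambda^q(\Sym^2)$ are multiplicity-free. The first contains the partitions of $2q$ with even rows. The second contains those of Frobenius type $(a_1+1,\dots,a_d+1\,|\,a_1,\dots,a_d)$.
\item[(F3)] Conjugate partitions have equal multiplicities in the functor $\Sym^s(S_{(2,2)})$. This is the conjugation rule for plethysm, $(2,2)$ being self-conjugate of even size.
\item[(F4)] The sum of all transpositions acts on the $S_\lambda$-isotypic part of $(V^*)^{\otimes|\lambda|}$ by the scalar $\ct(\lambda)$.
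\item[(F5)] If $S_\lambda$ occurs in $S_\mu\otimes S_\nu$, then $\lambda'$ is dominated by $\mu'+\nu'$. The partition with $\lambda'=\mu'+\nu'$ occurs at most once.
\item[(F6)] For $\lambda=(\lambda_1,\dots,\lambda_n)$, the $SO(n)$-invariants in $S_\lambda$ have dimension one if all $n$ entries have the same parity. Otherwise they vanish.
\end{enumerate}

The first lemma will bound the degree of a conserved tensor in $\nabla R$. For $\kappa\ge1$, let $\cP_\kappa$ be the space of polynomials $A(p_1,\dots,p_\kappa;e_0,\dots,e_\kappa)$ that are
\begin{itemize}
\item homogeneous of degree three in each $p_l$ and of degree two in each $e_i$;
\item alternating under permutations of $e_0,\dots,e_\kappa$;
\item unchanged when a multiple of any $p_l$ is added to any $e_i$.
\end{itemize}

\begin{lemma}[Alternating symbols]\label{lem:alt}
We have $\cP_\kappa=0$ for $\kappa\ge3$. There is a $GL(V)$-isomorphism $S_{(3^4)}\to\cP_2$, which sends a cubic $\cA$ to the polarization $\cA(\omega_0,\omega_1,\omega_2)$, where
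$$
\omega_0=p_1\wedge p_2\wedge e_1\wedge e_2,\quad
\omega_1=p_1\wedge p_2\wedge e_2\wedge e_0,\quad
\omega_2=p_1\wedge p_2\wedge e_0\wedge e_1 .
$$
\end{lemma}

\begin{proof}
Apply (F1) with $q=2\kappa+1$. The substitutions $e_i\mapsto e_i+tp_l$ generate the unipotent radical of a parabolic subgroup of $GL(q)$. By highest weight theory, its invariants in $S_\lambda(\C^q)$ form the module $S_\sigma(\C^\kappa)\otimes S_\mu(\C^{\kappa+1})$, where
$$
\sigma=(\lambda_1,\dots,\lambda_\kappa),\qquad \mu=(\lambda_{\kappa+1},\dots,\lambda_q).
$$
Suppose that $\lambda$ contributes to $\cP_\kappa$. Then $|\sigma|=3\kappa$, so $\mu_1\le\sigma_\kappa\le3$. The alternating vectors of weight $(2,\dots,2)$ in $S_\mu(\C^{\kappa+1})$ form the multiplicity space of $\mu$ in $\Lambda^{\kappa+1}(\Sym^2)$. The only nonempty partitions of the Frobenius type in (F2) with $\mu_1\le3$ are
$$
(2),\qquad(3,1),\qquad(3,3).
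$$
As $|\mu|=2\kappa+2$, we get $\kappa\le2$. If $\kappa=2$, then $\mu=(3,3)$, which forces $\sigma=(3,3)$. Since $S_{(3,3)}(\C^2)$ is a line and $\mu$ has multiplicity one, $\cP_2$ is either zero or a single copy of $S_{(3^4)}$.

Every linear combination of $\omega_0,\omega_1,\omega_2$ is decomposable, so the stated polarization is well defined. Exchanging two of the $e_i$ permutes the $\omega_i$ and changes all three signs. Hence the polarization lies in $\cP_2$. Setting $e_2=e_0+e_1$ gives $\omega_0=\omega_1=-\omega_2$, and so recovers the value of $\cA$ at $\omega_2$. The map is therefore injective, and thus an isomorphism.
\end{proof}

The second lemma will control the dependence on undifferentiated curvature. Its proof uses an extreme eigenvalue of a Casimir operator, a device that goes back to Kostant \cite{Kos}. Write an element of $S_{(c^r)}\otimes\Sym^s(S_{(2,2)})$ as a polynomial
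$$
\cA(x_1,\dots,x_r;\,y_1,z_1,\dots,y_s,z_s),
$$
quadratic in each $y_l\wedge z_l$ and symmetric in the $s$ pairs. Let $\mathcal I(c,r,s)$ be the space of those $\cA$ that are $SO(n)$-invariant and whose differential in $x_r$ vanishes whenever $x_r=y_1$. For $s=0$ the last condition is empty.

\begin{lemma}[Column bound]\label{lem:col}
The spaces $\mathcal I(2,1,s)$ and $\mathcal I(3,4,s)$ have dimension at most one. The first is zero unless $2s<n$. The second is zero unless $n=4k$ and $2k+1\le s+3\le3k$.
\end{lemma}

\begin{proof}
Let $\cA\in\mathcal I(c,r,s)$, with $c\ge2$. Polarize $\cA$ to a tensor with $c$ slots for each $x_i$ and two slots for each $y_l$ and $z_l$. Let $\Omega$ be the sum of the transpositions that exchange an $x$-slot with a $y$- or $z$-slot.

\emph{Step 1: $\cA$ is an eigenvector of $\Omega$.}
As a polynomial in $(x,y)=(x_r,y_1)$, $\cA$ lies in
$$
S_{(c)}\otimes S_{(2)}=S_{(c+2)}\oplus S_{(c+1,1)}\oplus S_{(c,2)} .
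$$
The polynomials whose differential in $x$ vanishes at $x=y$ form a submodule. For independent linear forms $u,v$, this submodule contains neither
$$
u(x)^cu(y)^2\quad\text{nor}\quad u(x)^{c-1}u(y)\big(u(x)v(y)-v(x)u(y)\big).
$$
These lie in the first and second summands, so the submodule is contained in $S_{(c,2)}$. By (F4), the sum of the transpositions between the slots of $x_r$ and those of $y_1$ acts on $\cA$ by
$$
\ct(c,2)-\ct(c)-\ct(2)=-2 .
$$
By the symmetries of $\cA$, the same holds for each of the $2rs$ pairs $(x_i,y_l)$ and $(x_i,z_l)$. Hence
\begin{equation}\label{eq:eigen}
\Omega\cA=-4rs\,\cA .
\end{equation}

\emph{Step 2: this eigenvalue is the least possible.}
Put $\mu=(c^r)$. Decompose $\Sym^s(S_{(2,2)})$ into irreducibles $S_\nu$, with $|\nu|=4s$, and then each $S_\mu\otimes S_\nu$ into irreducibles $S_\lambda$. By (F4) and (F5), $\Omega$ acts on such a summand by
\begin{align*}
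\ct(\lambda)-\ct(\mu)-\ct(\nu)
&\ge-\ct(\mu'+\nu')+\ct(\mu')+\ct(\nu')\\
&=-\sum_i\mu_i'\nu_i'=-r(\nu_1'+\dots+\nu_c')\ge-4rs .
\end{align*}
By \eqref{eq:eigen}, $\cA$ has components only where both inequalities are equalities. This means that
\begin{equation}\label{eq:cartan}
\nu\text{ has at most $c$ columns},\qquad \lambda'=(r^c)+\nu' .
\end{equation}
In particular $\lambda$ determines $\nu$. By (F3), the multiplicity of such a $\nu$ equals that of $\nu'$ in $\Sym^s(S_{(2,2)}(\C^c))$.

\emph{Step 3: count the invariants.}
Let $(c,r)=(2,1)$. Since $S_{(2,2)}(\C^2)=\det^2$, the only possibility is $\nu'=(2s,2s)$, with multiplicity one. Then $\lambda$ has $2s+1$ rows, and the claim follows from (F6).

Let $(c,r)=(3,4)$. Now $S_{(2,2)}(\C^3)=\Sym^2(\C^3)^*\otimes\det^2$. By (F2), each $\nu'$ occurs at most once, and its entries are even and at most $2s$. By \eqref{eq:cartan}, $\lambda$ has three columns of even length, and $\lambda_1'\le2s+4$.

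Since $\lambda_1=3$, (F6) allows an invariant only if all $n$ rows of $\lambda$ are odd. Therefore
$$
\lambda'=(n,b,b),\qquad b\le n,\qquad n+2b=4(s+3).
$$
This determines $\lambda$, so the invariants have dimension at most one. As $b$ is even, $n=4k$ for some $k$. Finally, $n\le2s+4$ gives $s+3\ge2k+1$, and $b\le n$ gives $s+3\le3k$.
\end{proof}

\section{The classification}\label{sec:class}

\begin{thm}[Lovelock's theorem at third order]\label{thm:main}
Let $n\ge2$. Every conserved tensor of order at most three is a constant linear combination of the $\cG_j$ with $0\le2j<n$, of a tensor $C_P$ if $n=4k-1$, and of $\cT_1,\dots,\cT_k$ if $n=4k$. The space of these tensors has dimension
$$
\Big\lceil\frac n2\Big\rceil+
\begin{cases}
k,&n=4k,\\
p(k),&n=4k-1,\\
0,&n\equiv1,2\pmod 4.
\end{cases}
$$
\end{thm}

\begin{proof}
We work in coordinates, regarding the derivatives $\partial_Ig_{ab}$ as independent variables and $T$ as a bilinear form on covectors. With $D_a$ the total derivative, conservation is the identity
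\begin{equation}\label{eq:div}
D_aT^{ab}+\Gamma^a_{ac}T^{cb}+\Gamma^b_{ac}T^{ac}=0 .
\end{equation}
For covectors $p,e$, let $\partial^{(m)}_{p,e}$ denote differentiation in the direction that changes $\partial_{i_1}\cdots\partial_{i_m}g_{ab}$ by $p_{i_1}\cdots p_{i_m}e_ae_b$ and fixes the derivatives of all other orders. These operators commute, and for fixed $m$ they span all directions in the variables of order $m$. They satisfy
\begin{equation}\label{eq:comm}
\big[\partial^{(m)}_{p,e},D_a\big]=p_a\,\partial^{(m-1)}_{p,e}.
\end{equation}

Let $\Sigma$ be the slice $g_{ab}=\delta_{ab}$, $\partial g=0$. On $\Sigma$, the tensors $R$ and $\nabla R$ are linear in $\partial^2g$ and $\partial^3g$, respectively, and take all their possible values. Moreover,
\begin{equation}\label{eq:plane}
\partial^{(2)}_{y,z}R\ \text{ is a constant multiple of }\ (y\wedge z)\otimes(y\wedge z).
\end{equation}
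Polynomials in covectors will be complexified without comment.

\emph{Step 1: $T$ is a polynomial.}
Applying $\partial^{(4)}_{p,e}$ to \eqref{eq:div} gives
\begin{equation}\label{eq:one}
\big(\partial^{(3)}_{p,e}T\big)(p,\cdot)=0 .
\end{equation}
Next apply $\partial^{(3)}_{p,e}$ to \eqref{eq:div} and contract with $p_b$. The term $D_a(p_b\,\partial^{(3)}_{p,e}T^{ab})$ vanishes by \eqref{eq:one} and the symmetry of $T$. This leaves
\begin{equation}\label{eq:two}
\big(\partial^{(2)}_{p,e}T\big)(p,p)=0\quad\text{on }\Sigma .
\end{equation}

We now argue as in \cite{Lov71,AP}. By \eqref{eq:one}, the form $\partial^{(3)}_{p_1,e_1}\cdots\partial^{(3)}_{p_n,e_n}T$ has $p_1,\dots,p_n$ in its kernel. It vanishes for generic $p_l$, and hence for all $p_l$. Similarly, let $m=n(n+1)/2$. By \eqref{eq:two}, on $\Sigma$ the form $\partial^{(2)}_{p_1,e_1}\cdots\partial^{(2)}_{p_m,e_m}T$ annihilates the tensors $p_l\otimes p_l$. These generically span the symmetric two-tensors, so this form vanishes too.

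Since its domain is connected, $T$ is a polynomial in $(R,\nabla R)$. Its polynomial extension to all $(R,\nabla R)$ is still equivariant and divergence-free, these being polynomial identities on $\Sigma$. By \eqref{eq:scale}, each weight component of $T$ is conserved. We may thus assume that $T$ is nonzero, everywhere defined, and of a single weight $w$.

\emph{Step 2: $T$ is at most quadratic in $\nabla R$.}
The third-order symbol of a formally self-adjoint operator of order at most three is skew. So Lemma \ref{lem:AP} gives
\begin{equation}\label{eq:skew}
\big(\partial^{(3)}_{p,e_1}T\big)(e_0,e_0)=-\big(\partial^{(3)}_{p,e_0}T\big)(e_1,e_1).
\end{equation}
At any point of $\Sigma$, consider the polynomial
\begin{equation}\label{eq:A}
\big(\partial^{(3)}_{p_1,e_1}\cdots\partial^{(3)}_{p_\kappa,e_\kappa}T\big)(e_0,e_0).
\end{equation}
By \eqref{eq:skew}, it changes sign when $e_0$ is exchanged with any $e_l$. It is therefore alternating in $e_0,\dots,e_\kappa$. By \eqref{eq:one}, it is unchanged when a multiple of $p_l$ is added to $e_0$, and alternation gives the same for every $e_i$. Thus \eqref{eq:A} belongs to $\cP_\kappa$, and by Lemma \ref{lem:alt} it vanishes for $\kappa=3$.

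Consequently, if $w$ is odd, then $T$ is linear in $\nabla R$. If $w$ is even, then $T=T'+T''$, where $T'$ is quadratic in $\nabla R$ and $T''$ depends on $R$ alone.

\emph{Step 3: odd weight.}
Write $w=2s+3$, so that $T$ has degree $s$ in $R$. Choose pairs $(p_l,e_l)$ for $0\le l\le s$, and define on $\Sigma$ the constant bilinear forms
$$
B_l=\partial^{(3)}_{p_l,e_l}\prod_{i\ne l}\partial^{(2)}_{p_i,e_i}\,T .
$$
As a function of these pairs, $B_0$ determines $T$. Since $T$ is affine in $\partial^3g$, applying $\partial^{(3)}_{p_l,e_l}\partial^{(3)}_{p_i,e_i}$ to \eqref{eq:div}, followed by the remaining operators $\partial^{(2)}$, gives
$$
B_l(p_i,\cdot)+B_i(p_l,\cdot)=0
$$
for $i\neq l$. For $i=l$ the same identity follows from \eqref{eq:one}. The array $B_l(p_i,p_j)$ is thus skew in $(l,i)$ and symmetric in $(i,j)$, so it is zero.

By \eqref{eq:plane}, $B_0$ depends on $(p_i,e_i)$, for $i\ge1$, only through $p_i\wedge e_i$. In the identity $B_0(p_i,p_j)=0$ we may therefore replace each $p_i$ by any covector in the plane spanned by $p_i$ and $e_i$. We polarize when $i=j$, and recall that $B_0(p_0,\cdot)=0$. It follows that $B_0$ vanishes on the span of the $2s+1$ covectors
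$$
p_0,\ p_1,e_1,\ \dots,\ p_s,e_s .
$$
If $2s+1\ge n$, these generically span all covectors, and $T=0$. Hence $w\le n+1$.

Now write $T=E(\ell)+C_P$ as in Lemma \ref{lem:AP}, and put $\ell_t=\ell(t^2R,t^3\nabla R,\dots)$. By \eqref{eq:scale},
$$
E(\ell_t)=t^wT-t^nC_P\qquad(t>0).
$$
Both sides are smooth at $t=0$. If $\ell^{[w]}$ is the coefficient of $t^w$ in the Taylor series of $\ell_t$, then
$$
E(\ell^{[w]})=T-\delta_{wn}C_P .
$$

We claim that $\ell^{[w]}=0$, by the index count of \cite{ABP}. It is a polynomial invariant of weight $w$. By Weyl's theorem for $SO(n)$, it is a sum of complete contractions of products
$$
\partial_{I_1}g_{a_1b_1}\cdots\partial_{I_d}g_{a_db_d},\qquad |I_i|\ge2,\qquad\sum_i|I_i|=w,
$$
taken in normal coordinates, with at most one volume tensor $\varepsilon$. The product has $w+2d$ indices, an odd number. So $\varepsilon$ must be present and $n$ must be odd. Each factor is symmetric in $I_i$ and in $a_ib_i$, and can therefore receive at most two indices of $\varepsilon$. A nonzero contraction thus requires $n\le2d\le w$. As $n$ and $w$ are odd, this gives $w\ge n+2$, contrary to $w\le n+1$. This proves the claim, and shows that $w=n=4k-1$ and $T=C_P$.

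\emph{Step 4: even weight, with $T'=0$.}
This is Lovelock's case, which we include so as to allow dependence on the orientation. Write $w=2s$. Applying $\partial^{(3)}_{y,z}$ to \eqref{eq:div} now gives $(\partial^{(2)}_{y,z}T)(y,\cdot)=0$. Together with \eqref{eq:plane}, this shows that on $\Sigma$ the polynomial
$$
\big(\partial^{(2)}_{y_1,z_1}\cdots\partial^{(2)}_{y_s,z_s}T\big)(x_1,x_1),
$$
which determines $T$, lies in $\mathcal I(2,1,s)$. By Lemma \ref{lem:col}, $w<n$ and $T$ is unique up to scale. Thus $T$ is a multiple of $\cG_s$.

\emph{Step 5: even weight, with $T'\ne0$.}
Write $w=2s+6$, so that $T'$ has degree $s$ in $R$. Then $T'$ is determined by the polynomial
$$
A=\Big(\partial^{(3)}_{p_1,e_1}\partial^{(3)}_{p_2,e_2}\prod_{l=1}^s\partial^{(2)}_{y_l,z_l}\,T\Big)(e_0,e_0),
$$
computed on $\Sigma$. By Step 2, Lemma \ref{lem:alt}, and \eqref{eq:plane},
$$
A=\cA(\omega_0,\omega_1,\omega_2;\,y_1,z_1,\dots,y_s,z_s)
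$$
for a unique $SO(n)$-invariant $\cA\in S_{(3^4)}\otimes\Sym^s(S_{(2,2)})$.

We claim that $\cA\in\mathcal I(3,4,s)$. Suppose $s\geq1$. By \eqref{eq:two}, $A$ vanishes when $e_0=y_1$. Put $\omega(x)=p_1\wedge p_2\wedge e_1\wedge x$, and take $e_0=y_1$ and $e_2=e_1+tv$. Then
$$
\omega_0=t\,\omega(v),\qquad\omega_1=\omega(y_1)+O(t),\qquad\omega_2=-\omega(y_1).
$$
The coefficient of $t$ in the equation $A=0$ gives
$$
\cA\big(\omega(v),\omega(y_1),\omega(y_1);\,y_1,z_1,\dots,y_s,z_s\big)=0\qquad\text{for all }v .
$$
This says that the differential of $x\mapsto\cA(\omega(x),\omega(x),\omega(x);\dots)$ vanishes at $x=y_1$, as claimed.

By Lemma \ref{lem:col}, $n=4k$ and $w=n+2j$ for some $1\le j\le k$, and the possible $T'$ span a space of dimension at most one. Since $w>n$, Step 4 shows that the linear map $T\mapsto T'$ is injective on conserved tensors of weight $w$. These tensors therefore form a space of dimension at most one. By Theorem \ref{thm:exist}, it is spanned by $\cT_j$.

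Finally, the $\cG_j$ and $\cT_j$ are nonzero and have distinct weights, none equal to $n$. The map $P\mapsto C_P$ is injective by the uniqueness in Lemma \ref{lem:AP}. This gives the stated dimension.
\end{proof}

\begin{cor}\label{cor:even}
A conserved tensor of order at most three that does not depend on the orientation is a constant linear combination of the Lovelock tensors \eqref{eq:lovelock}.
\end{cor}

\begin{proof}
Reversing the orientation fixes each $\cG_j$, and changes the sign of each $C_P$ and $\cT_j$.
\end{proof}

\begin{cor}\label{cor:lagr}
Let $\ell$ be a natural scalar, of any order, such that $E(\ell)$ has order at most three. Modulo scalars with zero Euler--Lagrange tensor, $\ell$ is a constant linear combination of the Lovelock Lagrangians and, if $n=4k$, of $\cL_1,\dots,\cL_k$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to $E(\ell)$. Each $\cG_j$ is the Euler--Lagrange tensor of a Lovelock Lagrangian \cite{Lov71}. The term $C_P$ then vanishes by the uniqueness in Lemma \ref{lem:AP}.
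\end{proof}

These results hold in every signature. Lemma \ref{lem:AP} is stated in \cite{AP} in that generality. The proof of Theorem \ref{thm:main} is unchanged if $\delta_{ab}$ is replaced by any constant metric, since the invariant theory is applied only after complexification. As for Theorem \ref{thm:exist}, the density $\sqrt{|\det g|}\,\cL_j$ is, up to sign, the same rational function of $g$ and its derivatives in all signatures. The order of $\cT_j$ and the nonvanishing of its trace therefore do not depend on the signature.

\section{The trace-free condition}\label{sec:trace}

The Bach tensor and its higher analogues in dimension $4k$ are conserved and trace-free \cite{Aaz}, and they involve four derivatives of the metric. The classification shows that no nonzero tensor with these two properties can involve fewer in those dimensions.

\begin{prop}\label{prop:tracefree}
A trace-free conserved tensor of order at most three is a generalized Cotton tensor if $n\equiv3\pmod4$, and is zero otherwise.
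\end{prop}

\begin{proof}
By \eqref{eq:scale}, each weight component of the tensor is trace-free. By Theorem \ref{thm:main}, a nonzero component is either a tensor $C_P$ or a multiple of a single $\cG_j$ or $\cT_j$. The trace of $\cG_j$ is nonzero on the round sphere, and that of $\cT_j$ is nonzero on $(\CP^2)^k$.
\end{proof}

\end{document}
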